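# Möbius invariance of the entanglement entropy of gapped fermionic chains: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ares, Esteve, Falceto and de Queiroz found that the entanglement entropy of a long interval in a gapped free-fermion chain is invariant under Möbius transformations of the symbol. We prove their theorem by writing the limiting moments of the entanglement spectrum as contour integrals, in which the symmetry is a change of variables. The proof uses only finite matrices, dominated convergence and Cauchy's theorem. It includes the existence of the limits, every Rényi index α > 0, and the transformations that move the unit circle.

## 1. The theorem

### Setting

Consider the chain

$$H=\tfrac12\sum_x\sum_{l=-L}^{L}\bigl(2A_l\,a_x^\dagger a_{x+l}+B_l\,a_x^\dagger a_{x+l}^\dagger-B_l\,a_xa_{x+l}\bigr)$$

with real couplings $A_{-l}=A_l$ and $B_{-l}=-B_l$. Put $\Theta(z)=\sum A_lz^l$ and $\Xi(z)=\sum B_lz^l$. On the unit circle $\mathbb T$ the dispersion relation is $\Lambda=\sqrt{\Theta^2-\Xi^2}=|\Theta+\Xi|$. The chain is *gapped* if $\Lambda>0$, and its symbol is then

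$$g=(\Theta+\Xi)/\Lambda,\qquad g^2=\frac{\Theta+\Xi}{\Theta-\Xi},\qquad |g|=1\text{ on }\mathbb T .$$

More generally, a *symbol* is a continuous, nowhere zero function $g$ on $\mathbb T$ whose square is rational. Both $g$ and $1/g$ are holomorphic near $\mathbb T$, so their Fourier coefficients decay exponentially.

Let $X=\{0,\dots,n-1\}$. For $u=\sum u_jz^j$ write $T_n(u)=(u_{x-y})_{x,y\in X}$. We start, as [1] does, from the standard description of the ground state of the infinite chain [3, 4]. Up to a change of basis, the correlation matrix of $X$ is

$$V_n=\begin{pmatrix}0&T_n(g)\\ T_n(1/g)&0\end{pmatrix}.$$

We use this definition for every symbol, and put $Q_n=I-T_n(g)T_n(1/g)$. Then

$$D_n(\lambda):=\det(\lambda I-V_n)=(\lambda^2-1)^n\det\Bigl(I+\frac{Q_n}{\lambda^2-1}\Bigr).\tag{1}$$

If $|g|=1$, then $T_n(g)$ is a contraction with adjoint $T_n(1/g)$, so $0\le Q_n\le I$. Let $q_1(n)\ge q_2(n)\ge\cdots$ be the eigenvalues of $Q_n$, followed by zeros. The eigenvalues of $V_n$ are $\pm\sqrt{1-q_j(n)}$ for $j\le n$, and the Rényi entropy of $X$ is

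$$S_\alpha(n)=\sum_j\eta_\alpha(q_j(n)),\qquad 
\eta_\alpha(q)=\frac1{1-\alpha}\log\sum_{\pm}\Bigl(\frac{1\pm\sqrt{1-q}}2\Bigr)^{\alpha}.\tag{2}$$

The cases $\alpha=1$ (von Neumann) and $\alpha=\infty$ are the usual limits.

### Statement

Let $Z$ be the set of zeros and poles of $g^2$ on the Riemann sphere. These are the branch points of [1]. Call a Möbius map $\phi$ *admissible* if the circle $\phi^{-1}(\mathbb T)$ misses $Z$ and splits it into the same two parts as $\mathbb T$ does.

Every map that preserves $\mathbb T$ is admissible, including the group $SO(1,1)$ and the inversion $z\mapsto1/z$. So is every map that keeps the inner branch points inside $\mathbb T$ and the outer ones outside, which is the general hypothesis of [1].

**Theorem.** *Let $g$ be a symbol with $|g|=1$, for instance that of a gapped chain. Let $\phi$ be admissible, and let $\tilde g$ be a symbol such that $\tilde g^2\circ\phi$ is a constant multiple of $g^2$.*

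**(a)** *As $n\to\infty$, $D_n(\lambda)/(\lambda^2-1)^n$ converges locally uniformly on $\mathbb C\setminus\{\pm1\}$, to the same limit for $g$ and $\tilde g$.*

**(b)** *Suppose also that $|\tilde g|=1$. Then each eigenvalue $q_j(n)$, and each entropy $S_\alpha(n)$ with $0<\alpha\le\infty$, converges to the same finite limit for $g$ and $\tilde g$.*

### Earlier proofs

Franchini, Its, Jin and Korepin [5] found the curves of constant entropy of the XY chain from an explicit formula. The general invariance is due to Ares, Esteve, Falceto and de Queiroz [1]. For simple branch points, they deduce it from the theta-function asymptotics of Its, Jin and Korepin [6] and Its, Mezzadri and Mo [4]. Those asymptotics rest on Widom's theorem for block Toeplitz determinants and on a matrix Riemann–Hilbert problem. A second argument sketched in [1] uses Widom's formula and matrix Wiener–Hopf factorization.

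The simplest earlier argument I know is in the same authors' sequel [2, §III], which also allows complex couplings. It encodes the correlation matrix of a half-line in a singular integral operator, conjugates this by a weighted composition operator, and compares infinite determinants. Two points there remain formal:

- The limit of long intervals is identified with the half-line without a proof of convergence. An interval in fact has two ends, and both contribute.
- If $\phi$ moves $\mathbb T$, the conjugating operator is defined only on functions that continue analytically, as the authors caution.

### What is new

The invariance is the theorem of [1]. The contribution here is a short and complete proof, based on formula (4) below. It needs no Szegő–Widom theorem, factorization, Riemann surface, singular integral or infinite-dimensional operator. Transformations that move the circle require only the deformation of a contour. The proof also allows multiple branch points, and it extends to several well-separated intervals, a case of the extension suggested in [1] on numerical evidence. The explicit theta-function value of the limit is neither used nor rederived.

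Several ingredients are classical:

- Counting translates of closed walks goes back to Kac [7]. See [8] for a recent related approach.
- The divided difference in (6) is the kernel of a commutator with the Riesz projection. Its covariance under automorphisms of the disc is familiar from Hankel operators and quantized calculus [9, 10].
- Identity (7) is also the key identity in [2].
- The concavity bound in Step 3 is Peierls' inequality, used for entanglement entropy in [11].

## 2. Proof

Let $\Gamma\subset\mathbb C$ be a circle, and let $u$ be holomorphic and nowhere zero near $\Gamma$. For $k\ge1$ define

$$m_k(u,\Gamma)=\frac1{(2\pi i)^{2k}}\oint_\Gamma\!\cdots\!\oint_\Gamma\ \prod_{j=1}^{2k}\Bigl(1-\frac{u(z_{j+1})}{u(z_j)}\Bigr)\frac{dz_j}{z_j-z_{j+1}},\tag{3}$$

where indices are cyclic. The singularities at $z_j=z_{j+1}$ are removable, so the integrand is holomorphic near $\Gamma^{2k}$. Multiplying $u$ by a constant does not change $m_k$. Neither does reversing $\Gamma$, because the number of variables is even.

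### Step 1. The moments

*For every symbol $g$ and every $k\ge1$,*

$$\lim_{n\to\infty}\operatorname{tr}Q_n^k=m_k(g,\mathbb T).\tag{4}$$

Put $f=1/g$. Since $\sum_{y\in\mathbb Z}g_{x-y}f_{y-x'}=\delta_{xx'}$, we have

$$(Q_n)_{xx'}=\sum_{y\notin X}g_{x-y}\,f_{y-x'} .\tag{5}$$

So $\operatorname{tr}Q_n^k$ is the sum of the weights

$$W=g_{x_1-x_2}\,f_{x_2-x_3}\cdots g_{x_{2k-1}-x_{2k}}\,f_{x_{2k}-x_1}$$

over the closed walks $(x_1,\dots,x_{2k})$ in $\mathbb Z$ with $x_1,x_3,\ldots\in X$ and $x_2,x_4,\ldots\notin X$. Call a closed walk a *zigzag* if each of its steps crosses the point $-\frac12$.

The weight is translation invariant. Fix a translation class of walks, of diameter $\Delta$. A walk counted in the trace straddles one of the two ends $-\frac12$ and $n-\frac12$ of $X$. Hence at most $2\Delta$ members of the class are counted.

Once $n>\Delta$, no member straddles both ends. Those counted at the left end are then exactly the zigzags of the class with $x_1\ge0$. Those counted at the right end, shifted by $-n$, are exactly the zigzags of the class with $x_1<0$.

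The sum of $\Delta|W|$ over all classes is finite, because $\Delta$ is at most the total length of the steps and the coefficients decay exponentially. Dominated convergence gives

$$\lim_{n\to\infty}\operatorname{tr}Q_n^k=\sum_{\text{zigzags}}W .$$

To evaluate this sum, put $\varepsilon(x,y)=\mathbf 1_{x\ge0}-\mathbf 1_{y\ge0}$. The product $\prod_j\varepsilon(x_j,x_{j+1})$ is $(-1)^k$ on zigzags and $0$ on all other closed walks. For $u$ holomorphic near $\mathbb T$ and $z,w\in\mathbb T$,

$$\frac{u(z)-u(w)}{z-w}=\sum_{x,y\in\mathbb Z}\varepsilon(x,y)\,u_{x-y}\,z^{x}w^{-y-1}.\tag{6}$$

Indeed, for $u=z^j$ this is a geometric sum of $|j|$ terms, and in general the series converges absolutely.

Multiply the identities (6) at $(z_j,z_{j+1})$ for $j=1,\dots,2k$, taking $u=g$ for odd $j$ and $u=f$ for even $j$. Integrate against $\prod_j dz_j/2\pi i$. On the right, integration sets the index $y$ of each factor equal to the index $x$ of the next, which gives $(-1)^k\sum_{\text{zigzags}}W$. On the left, the identity

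$$f(z)-f(w)=-\frac{g(z)-g(w)}{g(z)g(w)}$$

gives $(-1)^km_k(g,\mathbb T)$. This proves (4).

### Step 2. The moments are invariant

*Under the hypotheses of the theorem, $m_k(\tilde g,\mathbb T)=m_k(g,\mathbb T)$.*

For $\psi(z)=(az+b)/(cz+d)$ with $ad-bc=1$,

$$\psi(z)-\psi(w)=\frac{z-w}{(cz+d)(cw+d)},\qquad d\psi(z)=\frac{dz}{(cz+d)^2}.\tag{7}$$

Substitute $z_j\mapsto\psi(z_j)$ in $\prod_j dz_j/(z_j-z_{j+1})$. Each variable occurs in two denominators, so the factors $cz_j+d$ all cancel. Therefore

$$m_k(u,\psi(\Gamma))=m_k(u\circ\psi,\Gamma)\tag{8}$$

whenever both circles lie in $\mathbb C$. If $\phi(\mathbb T)=\mathbb T$, then $\tilde g\circ\phi$ is a constant multiple of $g$, and (8) finishes the step.

For a general admissible $\phi$ we slide one circle to the other. If $g$ is constant, both moments vanish. Otherwise $Z$ has points on both sides of $\mathbb T$, since $|g|=1$ makes it symmetric under $z\mapsto1/\bar z$. Choose a Möbius map $\psi$ with $\psi(\infty)\in Z$, and put

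$$R=g^2\circ\psi,\qquad\Gamma_0=\psi^{-1}(\mathbb T),\qquad\Gamma_1=(\phi\circ\psi)^{-1}(\mathbb T).$$

By admissibility, $\Gamma_0$ and $\Gamma_1$ are circles in $\mathbb C$ that enclose the same nonempty set of zeros and poles of $R$. Write their equations as $|z-c_i|^2-r_i^2=0$. For $0\le t\le1$, the function

$$(1-t)\bigl(|z-c_0|^2-r_0^2\bigr)+t\bigl(|z-c_1|^2-r_1^2\bigr)$$

is negative at the enclosed zeros and poles, and positive at the other finite ones. Its zero set is therefore a circle $\Gamma_t$ of positive radius that misses them all and varies continuously with $t$.

The winding number of $R$ along $\Gamma_t$ is constant, and it is even at $t=0$. So $R$ has a holomorphic square root, unique up to sign, on a thin annulus around each $\Gamma_t$. Cauchy's theorem in that annulus, applied to one variable at a time, shows that $m_k(\sqrt R,\Gamma_t)$ is locally constant in $t$, hence constant. By (8), its values at $t=0$ and $t=1$ are $m_k(g,\mathbb T)$ and $m_k(\tilde g,\mathbb T)$.

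The square root at $t=1$ also shows that a symbol $\tilde g$ exists for every admissible $\phi$.

### Step 3. The moments determine the limits

*The limits in (a) and (b) exist and depend only on the numbers $m_k=m_k(g,\mathbb T)$.*

At most $|j|$ pairs $x\in X$, $y\notin X$ have $x-y=j$. For $0<\delta\le1$ the function $t^\delta$ is subadditive, so (5) gives, for any symbol and all $n$,

$$\sum_{x,x'}|(Q_n)_{xx'}|^\delta\le\Bigl(\sum_j|j|\,|g_j|^\delta\Bigr)\Bigl(\sum_j|f_j|^\delta\Bigr)=:C_\delta<\infty.\tag{9}$$

**(a)** Write $\det(I+sQ_n)=\sum_re_r(n)s^r$, where $e_r(n)$ is the sum of the principal $r\times r$ minors. Each minor is bounded in modulus by the product of the absolute row sums of its rows in $Q_n$. Hence $|e_r(n)|\le C_1^r/r!$.

By Newton's identities, $e_r(n)$ is a fixed polynomial in $\operatorname{tr}Q_n,\dots,\operatorname{tr}Q_n^r$. By (4) it converges to the same polynomial in $m_1,\dots,m_r$. So $\det(I+sQ_n)$ converges locally uniformly to an entire function determined by the $m_k$. Now use (1).

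**(b)** Let $|g|=1$, and let $v_j$ be orthonormal eigenvectors of $Q_n$. Then $(Q_n)_{xx}=\sum_j|v_j(x)|^2q_j(n)$, and concavity gives $(Q_n)_{xx}^\delta\ge\sum_j|v_j(x)|^2q_j(n)^\delta$. Summing over $x$ and using (9), we get $\sum_jq_j(n)^\delta\le C_\delta$. Since the $q_j(n)$ decrease in $j$,

$$q_j(n)^{2\delta}\le C_\delta^2/j^2\qquad\text{for all }j,n.\tag{10}$$

By a diagonal argument, every sequence $n\to\infty$ has a subsequence along which each $q_j(n)$ converges, say to $q_j$. By (4), (10) with $\delta=\frac12$, and dominated convergence,

$$\sum_jq_j^k=m_k\qquad(k\ge1).$$

These power sums determine the decreasing nonnegative sequence $(q_j)$. Indeed $q_1=\lim_k m_k^{1/k}$, then $q_2=\lim_k(m_k-q_1^k)^{1/k}$, and so on. Hence $q_j(n)\to q_j$ along the full sequence, and the $q_j$ depend only on the $m_k$.

Finally, $\eta_\alpha$ is continuous on $[0,1]$, and $\eta_\alpha(q)=O(q^\beta)$ with $\beta=\min(\alpha,\frac12)$. By (10) with $\delta=\beta/2$, dominated convergence applies to (2). Thus

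$$S_\alpha(n)\to\sum_j\eta_\alpha(q_j)<\infty .$$

Steps 2 and 3 together prove the theorem. ∎

## 3. Consequences

The proof is complete. This section recovers the applications in [1] and records two extensions. Independence of the ordering of the branch points, checked in [1, Appendix A], is automatic here because (3) uses no ordering.

### The action on the couplings

Let $\phi(z)=(az+b)/(bz+a)$ with $a=\cosh\zeta$ and $b=\sinh\zeta$. Put $J(z)=(az+b)(a/z+b)$, and define

$$\tilde\Theta\circ\phi=J^{-L}\Theta,\qquad\tilde\Xi\circ\phi=J^{-L}\Xi .$$

This replaces each monomial $z^l$ by $z^{-L}(az-b)^{L+l}(a-bz)^{L-l}$. That is a real Laurent polynomial of range at most $L$, in which $z\mapsto1/z$ interchanges $l$ and $-l$. So $\tilde\Theta$ and $\tilde\Xi$ define a chain of the same kind. On $\mathbb T$ we have $J=1/|\phi'|>0$, and therefore

$$\tilde\Lambda\circ\phi=|\phi'|^L\Lambda,\qquad\tilde g\circ\phi=g .$$

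Thus under $SO(1,1)$ the dispersion relation scales with dimension $L$, while the limiting spectrum and entropies are unchanged. The theorem applies equally to $z\mapsto1/z$, which changes the sign of each $B_l$.

### The XY chain

Take $\Theta=z-h+z^{-1}$ and $\Xi=\gamma(z-z^{-1})$, with $\gamma>0$ and real $h\ne\pm2$. The zeros of $g^2$ are the roots $z_\pm$ of $(1+\gamma)z^2-hz+1-\gamma$, and its poles are $z_\pm^{-1}$. Their cross ratio is

$$\chi=(z_+,z_-;z_+^{-1},z_-^{-1})=\frac{(z_+^2-1)(z_-^2-1)}{(z_+z_--1)^2}=\frac{1-h^2/4}{\gamma^2}.$$

If $\chi>0$, both zeros lie inside $\mathbb T$. If $\chi<0$, exactly one does, and we call it $z_-$.

For two chains with the same $\chi$, some Möbius map matches the zeros and poles in order. (If $\chi=1$, there are only two distinct points to match.) This map is admissible. Moreover $(\tilde g^2\circ\phi)/g^2$ has no zeros or poles, so it is constant. Hence the limiting entropy is a function $\sigma_\alpha(\chi)$ of $\chi$ alone, which gives the curves of [5].

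For $\chi>0$ we may also interchange the two zeros, which inverts the cross ratio. This gives the duality

$$\sigma_\alpha(\chi)=\sigma_\alpha(1/\chi).$$

Now let $0<y<1$, $h=0$ and $\gamma=(1-y)/(1+y)$. Then $g(z)=z^{-1}G(z^2)$ with $G(z)=(z+y)/|z+y|$. Sorting rows and columns by parity splits $T_{2n}(g)$ into two blocks. One is $T_n(G)$, and the other is the transpose of $T_n\bigl((1+yz)/|1+yz|\bigr)$. These symbols belong to the Ising chains ($\gamma=1$) with $h=-2y$ and $h=-2/y$.

The entropy is a sum over singular values, so the two entropies add. This is the relation of Iglói and Juhász [12]. In the limit it reads

$$\sigma_\alpha\Bigl(\frac{(1+y)^2}{(1-y)^2}\Bigr)=\sigma_\alpha(1-y^2)+\sigma_\alpha(1-y^{-2}).$$

This is the extension to general XY chains that [1] obtains from theta-function and Landen identities.

### Several intervals

Let $X$ be a union of a fixed number $p$ of intervals, and let all their lengths and all the gaps between them tend to infinity. There are now $p$ left ends and $p$ right ends. In Step 1 the bound $2\Delta$ becomes $2p\Delta$, and the limit becomes $p\,m_k$. In (9) the constant becomes $pC_\delta$.

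Step 3 then shows that the limiting spectrum is $(q_j)$ with each term repeated $p$ times. The entropy of the fermionic modes in $X$ tends to $p\sum_j\eta_\alpha(q_j)$, so it is Möbius invariant too.

### Complex couplings

For the gapped chains of [2], $V_n$ is a block Toeplitz matrix whose symbol $M$ is holomorphic near $\mathbb T$, Hermitian on $\mathbb T$, and satisfies $M^2=I$. Put $Q_n=I-V_n^2$, so that $S_\alpha(n)=\frac12\sum_j\eta_\alpha(q_j(n))$. Step 1, with $M$ in place of both $g$ and $f$, gives

$$\lim_{n\to\infty}\operatorname{tr}Q_n^k=\frac{(-1)^k}{(2\pi i)^{2k}}\oint_{\mathbb T}\!\cdots\!\oint_{\mathbb T}\operatorname{tr}\prod_{j=1}^{2k}\frac{M(z_j)-M(z_{j+1})}{z_j-z_{j+1}}\,dz_j ,$$

with the matrices multiplied in order. By (7), this is invariant under Möbius maps that preserve $\mathbb T$. Step 3(b) applies, with (9) summed over the entries of each block. This proves the $SO(1,1)$ invariance of the entropy stated in [2].
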